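\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{obs}{Observation}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{Partitioning edges of a simple graph into forests of bounded degree:\\ counterexamples to a conjecture of Truszczy\'nski}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, for every $t\ge 3$, simple graphs of arboricity $a$ and maximum degree $\Delta$ whose edges cannot be partitioned into $\max\{a,\ceil{\Delta/t}+1\}$ forests of maximum degree at most $t$. They can be chosen bipartite and of arbitrarily large girth. This disproves a conjecture of Truszczy\'nski (1991) in the form that survived the multigraph counterexamples of Wdowinski (2023). We also answer a question of Wdowinski by showing that a multigraph of fractional linear arboricity $d$ may need $d+\Omega(\sqrt d/\log d)$ linear forests.
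\end{abstract}

\section{Introduction}

A \emph{$t$-forest} is a forest of maximum degree at most $t$. The \emph{degree-$t$ arboricity} $a_t(G)$ of a multigraph $G$ is the least number of $t$-forests into which its edges can be partitioned. Thus $a_1$ is the chromatic index, $a_2$ is the linear arboricity, and dropping the degree bound gives the arboricity $a(G)$.

There are two obvious lower bounds on $a_t(G)$, namely $a(G)$ and $\Delta_t(G)=\ceil{\Delta(G)/t}$. The Linear Arboricity Conjecture~\cite{AEH} predicts that $a_2(G)\le\ceil{(\Delta(G)+1)/2}$ for simple graphs; see~\cite{Christoph,LangPostle} for recent progress. Truszczy\'nski~\cite{Tr} conjectured that for every $t\ge2$ the two lower bounds almost determine $a_t(G)$, even for multigraphs. He verified this for complete and complete bipartite multigraphs of uniform multiplicity, among other cases.

Wdowinski~\cite{Wd} found multigraphs for which the prediction is wrong by a constant factor. For simple graphs he obtained the following positive result.

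\begin{theorem}[\cite{Wd}]\label{th:wd}
Fix $t\ge2$. Let $G$ be a simple graph and let $d=\max\{\Delta_t(G),a(G)\}$. Then $a_t(G)\le d+O(d^{3/4}\log^{1/2}d)$. If $G$ has girth at least $4d$, then $a_t(G)\le d+1$.
\end{theorem}

He conjectured that Truszczy\'nski's bound is correct once parallel edges are excluded, even when the degree bound varies from vertex to vertex. For a constant degree bound the statement is as follows.

\begin{conjecture}[\cite{Tr,Wd}]\label{con:tr}
For every $t\ge2$ and every simple graph $G$,
\[a_t(G)\le\max\{\Delta_t(G)+1,\;a(G)\}.\]
\end{conjecture}

For $t=2$ the right-hand side equals $\ceil{\Delta(G)/2}+1$, so this case would follow from the Linear Arboricity Conjecture. For $t\ge 3$ the arboricity can be the larger term. Conjecture~\ref{con:tr} then says that a little spare degree at every vertex allows us to bound the degrees without using any additional forest. We show that this is false, for any fixed amount of spare degree.

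\begin{theorem}\label{th:girth}
For all integers $t\ge3$, $\sigma\ge1$ and $g\ge3$ there is a simple bipartite graph $G$ of girth at least $g$ such that $\Delta_t(G)\le a(G)-\sigma$ and $a_t(G)>a(G)$.
\end{theorem}

If short cycles are allowed, we get examples for every large value of the arboricity, and the spare degree can grow with it.

\begin{theorem}\label{th:root}
For all integers $t\ge3$, $\sigma\ge1$ and $d\ge3(t\sigma+2)^2$ there is a simple graph $G$ with $a(G)=d$, $\Delta(G)\le t(d-\sigma)$ and $a_t(G)=d+1$.
\end{theorem}

In particular, for fixed $t$ and large $d$, even the assumption $\Delta(G)\le td-\sqrt{d/3}+t+2$ does not guarantee a partition of a graph of arboricity $d$ into $d$ $t$-forests. Either theorem with $\sigma=1$ gives the following.

\begin{corollary}
Conjecture~\ref{con:tr} is false for every $t\ge3$.
\end{corollary}

Both our examples and those of~\cite{Wd} are already counterexamples for the fractional relaxation $a_t^*$ of $a_t$. One may therefore hope that $a_t^*$ is the right lower bound to compare with. This is so for $t=1$: the Goldberg--Seymour conjecture, proved by Chen, Jing and Zang~\cite{CJZ}, gives $a_1(G)\le a_1^*(G)+1$ for every multigraph. Wdowinski~\cite{Wd} asked whether $a_t$ and $a_t^*$ can be arbitrarily far apart. They can, already for linear forests.

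\begin{theorem}\label{th:gap}
For every $t\ge2$ and every positive integer $d$ divisible by $4$ there is a multigraph $G$ with
\[a_t^*(G)=d\qquad\text{and}\qquad a_t(G)\ge d+\frac{\sqrt d}{160\,t\log_2 d}.\]
\end{theorem}

Our construction has some resemblance to the work of Bonamy, Czy\.zewska, Kowalik and Pilipczuk~\cite{BCKP}, who partition planar graphs of maximum degree $9$ into four linear forests and a matching. They use the one unit of degree that the forests leave free to carry a matching, and they point out that such a statement inherits the obstructions to edge colouring. They also describe a coloured subgraph only by the colours at its boundary vertices and by the monochromatic paths joining these vertices.

To build obstructions, we design a gadget in which every colour is forced to connect all boundary vertices and to leave exactly one unit of degree free on them. Between the gadgets every colour is then a matching, and Shannon's triangle~\cite{Shannon} gives a contradiction. Using up degree with gadgets is also the method of~\cite{Wd}, where the gadgets are pendant bundles of parallel edges. What makes a simple graph possible is that our free unit is shared by a whole set of $r$ vertices. Two such sets can be joined by $r^2$ edges, while the spare degree costs only an amount linear in $r$. For Theorem~\ref{th:gap} we return to pendant bundles and add a gadget that uses a monochromatic path to copy a set of colours.

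\section{Preliminaries}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops, and two parallel edges form a cycle. The degree of $v$ in $G$ is denoted by $d_G(v)$. We view a partition into forests as a colouring of the edges.

A \emph{fractional cover} of $G$ assigns non-negative weights to the $t$-forests of $G$ so that the forests containing any given edge have total weight at least $1$. The least total weight of a fractional cover is $a_t^*(G)$. Clearly $a_t^*(G)\le a_t(G)$.

A graph with at least two vertices is \emph{$d$-tight} if its edges can be partitioned into $d$ spanning trees. For example, $K_{2d}$ is $d$-tight, since Walecki's construction partitions it into $d$ Hamiltonian paths~\cite{Alspach}.

\begin{obs}\label{obs:tight}
Let $Q$ be a $d$-tight subgraph of $G$. In a fractional cover of $G$ of total weight at most $d$, every forest of positive weight contains exactly $|V(Q)|-1$ edges of $Q$.
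\end{obs}
\begin{proof}
If $y_F$ denotes the weight of $F$, then
\[d(|V(Q)|-1)=|E(Q)|\le\sum_F y_F\,|E(F)\cap E(Q)|\le d(|V(Q)|-1),\]
so both inequalities are equalities.
\end{proof}

\begin{obs}\label{obs:arb}
Every multigraph $H$ satisfies $a(H)\le\Delta(H)$.
\end{obs}
\begin{proof}
A maximal forest meets every non-isolated vertex, so deleting its edges decreases the maximum degree.
\end{proof}

For Theorem~\ref{th:girth} we need tight graphs of large girth.

\begin{lemma}\label{lem:block}
For all $d\ge1$ and $g\ge 3$ there is a $d$-tight bipartite graph $K$ of girth at least $g$ with $\Delta(K)\le2d$, in which one can mark $2d$ vertices on each side so that any two marked vertices are at distance at least $g$.
\end{lemma}
\begin{proof}
Let $\ell=8d(g+1)$. The free group on $d$ generators is residually finite, so it has a finite quotient in which no non-empty reduced word of length at most $\ell$ is trivial. Combining the quotient map with the parity of the word length, we may also assume that no word of odd length is trivial. The Cayley graph $\Gamma$ of this quotient is connected, $2d$-regular and bipartite, and has girth greater than $\ell$.

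A connected vertex-transitive graph of degree $2d$ is $2d$-edge-connected~\cite{Mader}, and a $2d$-edge-connected graph has $d$ edge-disjoint spanning trees~\cite{NW,Tutte}. Let $K$ be the union of $d$ such trees in $\Gamma$.

Take a path of length $\ell/2$ in $\Gamma$. By the girth condition it is a shortest path. Mark $4d$ vertices along it, consecutive ones being at distance $g$ or $g+1$, whichever is odd. The marked vertices alternate between the two sides, and distances in $K$ are no smaller than in $\Gamma$.
\end{proof}

\section{Proof of Theorems~\ref{th:girth} and~\ref{th:root}}

Throughout this section $t\ge3$, $\sigma\ge1$ and $d$ are fixed.

\subsection{Structure of the counterexamples}

The construction has two ingredients.
\begin{itemize}
\item The \emph{frame} is a graph $R$ with at least one edge, whose vertex set is partitioned into independent sets of a common size $r$, called \emph{clusters}. Let $H$ be the multigraph obtained from $R$ by shrinking every cluster to a vertex. We identify $E(H)$ with $E(R)$, and we require that
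\begin{equation}\label{eq:frame}
\Delta(H)+t\sigma r\le d.
\end{equation}
\item The \emph{block} is a $d$-tight graph $K$ with at least $2d$ vertices and $\Delta(K)\le2d$.
\end{itemize}

We build a gadget on each cluster $U$. Since $\sum_{u\in U}d_R(u)\le\Delta(H)$, by~\eqref{eq:frame} we can choose integers $n(u)$, for $u\in U$, such that
\begin{equation}\label{eq:n}
n(u)\ge d_R(u)+t\sigma\qquad\text{and}\qquad\sum_{u\in U}n(u)=d.
\end{equation}

For $w\in U$ define an auxiliary tree $T(w)$ as follows. Arrange the vertices of $U$ on a path and subdivide each edge of the path once. Then attach leaves to the vertices of $U$ until $w$ has degree $t-1$ and all other vertices of $U$ have degree $t$. This is possible because $t-1\ge2$. Each edge of $T(w)$ has exactly one end in $U$, so $T(w)$ has $tr-1$ edges. Hence it has $(t-1)r$ vertices outside $U$, each of degree at most $2$. We name them, in any way, by the elements of a fixed set $B$ of size $(t-1)r$.

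Let $T_1,\dots,T_d$ be a list of trees on $U\cup B$ in which each $T(w)$ occurs $n(w)$ times. For each $\beta\in B$ take a new copy $K_\beta$ of the block. For each $i$ and each edge $u\beta$ of $T_i$, add an edge from $u$ to a vertex of $K_\beta$, and call it a \emph{spoke}. At most $2d$ spokes enter $K_\beta$, and we choose their ends in $K_\beta$ to be pairwise distinct.

The \emph{gadget} $Q_U$ consists of $U$, the copies $K_\beta$ and the spokes. Gadgets of different clusters are vertex-disjoint. Let $G$ be the union of $R$ and all the gadgets.

\begin{lemma}\label{lem:basic}
The graph $G$ is simple, every gadget is $d$-tight, $a(G)=d$ and $\Delta(G)\le t(d-\sigma)$.
\end{lemma}
\begin{proof}
The frame and the block are simple, and no two spokes have the same end outside the clusters. So $G$ is simple.

Fix a partition of $K$ into $d$ spanning trees. In a gadget $Q_U$, let $S_i$ consist of the $i$-th tree of every $K_\beta$ together with the spokes coming from $T_i$. Contracting the trees inside the blocks turns $S_i$ into $T_i$. Hence $S_i$ is a spanning tree of $Q_U$, and $S_1,\dots,S_d$ partition the edges of $Q_U$.

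By~\eqref{eq:frame} and Observation~\ref{obs:arb}, the edges of $H$ can be partitioned into forests $H_1,\dots,H_d$. The edges of $H_i$ together with the trees $S_i$ of all gadgets form a forest in $G$, since contracting these trees gives $H_i$. Thus $a(G)\le d$. Equality holds because $G$ contains a $d$-tight subgraph.

By~\eqref{eq:n}, a vertex $u$ of a cluster has degree $td-n(u)+d_R(u)\le t(d-\sigma)$. A vertex of a block has degree at most $2d+1$. By~\eqref{eq:frame} we have $d\ge t\sigma+1$, so $t(d-\sigma)\ge3d-t\sigma\ge2d+1$.
\end{proof}

\subsection{Every colour leaves room only for a matching}

\begin{lemma}\label{lem:matching}
In a fractional cover of $G$ of total weight at most $d$, the edges of $R$ in any forest of positive weight form a matching of $H$.
\end{lemma}
\begin{proof}
Let $F$ be such a forest and let $U$ be a cluster. Put $k=|V(K)|$. By Observation~\ref{obs:tight}, $F$ has $r+|B|k-1$ edges in $Q_U$, of which exactly $k-1$ lie in each $K_\beta$. The number of spokes of $Q_U$ in $F$ is therefore
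\[r+|B|k-1-|B|(k-1)=r+|B|-1=tr-1.\]
Each spoke has an end in $U$, and the degrees in $F$ of the vertices of $U$ sum to at most $tr$. So at most one edge of $E(F)\cap E(R)$ has an end in $U$.
\end{proof}

\begin{corollary}\label{cor:triangle}
If $R$ has three clusters and more than $d$ edges, then $a_t(G)\ge a_t^*(G)>d$.
\end{corollary}
\begin{proof}
A matching in a multigraph on three vertices has at most one edge. By Lemma~\ref{lem:matching}, a fractional cover of total weight at most $d$ would give $|E(R)|\le d$.
\end{proof}

When the block is a clique, the gadgets impose no other restriction.

\begin{lemma}\label{lem:extend}
Suppose that $K=K_{2d}$. Then every proper colouring of a set of edges of $H$ with colours $1,\dots,d$ extends to all edges of the gadgets so that each colour is a $t$-forest of $G$.
\end{lemma}
\begin{proof}
Define the trees $S_i$ as in Lemma~\ref{lem:basic}, using a partition of $K$ into Hamiltonian paths. Every block vertex has degree at most $3\le t$ in $S_i$. If $T_i=T(w)$, then $w$ has degree $t-1$ in $S_i$ and the other vertices of the cluster have degree $t$.

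Consider a cluster $U$. The coloured edges of $R$ meeting $U$ have distinct colours, and at most $d_R(u)\le n(u)$ of them meet a given $u\in U$. So we can match the $d$ colours with the trees $S_1,\dots,S_d$ in such a way that the colour of each coloured edge at $u$ is matched with a tree in which $u$ has degree $t-1$. Give each tree its colour, and do this for every cluster. Every colour now has maximum degree at most $t$. It is a forest, because contracting its trees leaves a matching.
\end{proof}

\subsection{Choosing the frame}

\begin{proof}[Proof of Theorem~\ref{th:root}]
Let $\mu=\floor{d/3}+1$ and $r=\ceil{\sqrt\mu}$. Since $3\mu\ge d+1$ and $\mu\le r^2$, there is a frame $R$ with three clusters of size $r$ and exactly $d+1$ edges, at most $\mu$ of them between any two clusters.

We check~\eqref{eq:frame}. We have $\mu>(t\sigma+2)^2$, so $r\ge t\sigma+3$. Also $\mu\ge(r-1)^2+1$. Hence
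\[t\sigma r\le r(r-3)=(r-1)^2-r-1\le\mu-3,\]
and so $\Delta(H)+t\sigma r\le3\mu-3\le d$.

Build $G$ from $R$ and the block $K_{2d}$. Lemma~\ref{lem:basic} gives $a(G)=d$ and $\Delta(G)\le t(d-\sigma)$, and Corollary~\ref{cor:triangle} gives $a_t(G)>d$. Finally, give $d$ edges of $H$ distinct colours and apply Lemma~\ref{lem:extend}. One more colour for the remaining edge shows that $a_t(G)=d+1$.
\end{proof}

Smaller values of $d$ are possible. For $t=3$ and $\sigma=1$, take $d=38$, $r=4$ and $13$ edges between any two of the three clusters. Then~\eqref{eq:frame} reads $26+12\le38$. The resulting graph has $1836$ vertices, maximum degree at most $111$ and arboricity $38$. Conjecture~\ref{con:tr} predicts $38$ forests of maximum degree at most $3$, whereas $39$ are needed.

\begin{proof}[Proof of Theorem~\ref{th:girth}]
Let $m=2t\sigma+1$. There are $m$-regular graphs of girth at least $g$~\cite{ES}, and by passing to the bipartite double cover we get a bipartite one. Let $\rho$ be the size of each of its sides. Let $R$ consist of three disjoint copies of this graph, the $i$-th copy having sides $X_i$ and $Y_i$, for $i\in\mathbb Z_3$. The clusters are the independent sets $X_i\cup Y_{i+1}$, so $r=2\rho$ and $\Delta(H)=2m\rho$. Put
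\[d=2m\rho+2t\sigma\rho=(3m-1)\rho.\]
Then~\eqref{eq:frame} holds with equality, and $|E(R)|=3m\rho>d$.

Take the block $K$ from Lemma~\ref{lem:block}, and call its sides left and right. Call the vertices of the sets $X_i$ left and those of the sets $Y_i$ right. When building $G$, let every spoke end at a marked vertex of the block, on the side opposite to its end in the cluster. There are $2d$ marked vertices on each side, so the ends can be chosen distinct. The graph $G$ is then bipartite.

A cycle without spokes lies in $R$ or in a block, so it has length at least $g$. A cycle that enters a block by a spoke leaves it by another spoke. In between it joins two distinct marked vertices inside the block, so it also has length at least $g$. Lemma~\ref{lem:basic} and Corollary~\ref{cor:triangle} give the remaining properties.
\end{proof}

\section{Proof of Theorem~\ref{th:gap}}

Now let $t\ge2$ and let $d$ be divisible by $4$. Put $h=\ceil{\log_2(4d)}$ and $N=2^h$. The plan is to make every forest carry $N$ bits and to force these bits to be nearly uncorrelated in pairs. A fractional cover can choose them independently. An integral one with about $d$ colours cannot, because $N$ is too large compared with $d$.

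\subsection{Structure of the multigraph}

A \emph{full}, \emph{half} or \emph{quarter bundle} is a set of $d$, $d/2$ or $d/4$ parallel edges, respectively. A \emph{square} has four \emph{corners} $p,q,p',q'$, full bundles $pp'$ and $qq'$, and half bundles $pq$ and $p'q'$. The last two are its \emph{top} and \emph{bottom}. A colour that appears on both full bundles cannot appear on both the top and the bottom. The square thus plays the role of the exclusive-or gadgets familiar from reductions to Hamiltonicity.

A \emph{splitter} is built on a complete rooted binary tree of height $h$, with one square for each node.
\begin{itemize}
\item For each inner node, join the corners $p'$ and $q'$ of its square by half bundles to the corners $p$ of its left and right child, respectively. These bundles are called \emph{links}.
\item For each of the $N$ leaves, add two new vertices, called \emph{terminals}. Join one to the corner $q$ and the other to the corner $p'$ of the square of this leaf, again by half bundles.
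\end{itemize}

Two half bundles are \emph{opposed} if they share a corner or are the top and the bottom of one square. Every corner meets at most two half bundles, and the relation of being opposed forms a tree on the half bundles of the splitter. The \emph{level} of a half bundle is its distance in this tree from the top of the root square. The top of a square at depth $j$ has level $3j$. Hence the half bundles at the two terminals of a leaf have levels $3h+1$ and $3h+2$.

Take $N$ disjoint splitters, and number the leaves of each from $1$ to $N$. For all $i<j$, choose one terminal of leaf $j$ in splitter $i$ and join it by quarter bundles to both terminals of leaf $i$ in splitter $j$. Every leaf is used for at most one pair. Finally, attach full bundles leading to new \emph{pendant} vertices, one for each bundle, until every corner and every terminal meets exactly $t-1$ full bundles. Let $G$ be the resulting multigraph.

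\begin{lemma}\label{lem:frac}
We have $a_t^*(G)=d$.
\end{lemma}
\begin{proof}
A forest contains at most one edge of a full bundle, so $a_t^*(G)\ge d$.

For the upper bound, choose $x\in\{0,1\}^N$ uniformly at random and select the following bundles:
\begin{itemize}
\item all full bundles;
\item in splitter $i$, the half bundles whose level is congruent to $x_i$ modulo $2$;
\item each quarter bundle for which neither of the half bundles at its two ends is selected.
\end{itemize}
Let $F$ contain one uniformly random edge from every selected bundle. Full, half and quarter bundles are selected with probabilities $1$, $\frac12$ and $\frac14$, so every edge lies in $F$ with probability $1/d$. It suffices to show that $F$ is always a $t$-forest, for then $d$ times its distribution is a fractional cover.

Opposed bundles are never both selected, so a corner meets at most one selected bundle that is not full. The same is true of a terminal. Indeed, a quarter bundle is not selected together with the half bundle at its end. If a terminal meets two quarter bundles, then the half bundles at their other ends have levels of different parity, so at most one of the two is selected. Thus $F$ has maximum degree at most $t$.

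A cycle of $F$ contains no pendant vertex. It contains no terminal either, as a terminal has at most one non-pendant neighbour in $F$. The links join the squares in the pattern of a forest, so the cycle contains no edge of a link. It must therefore go around a square. This is impossible, because the top and the bottom are opposed.
\end{proof}

\subsection{A partition into few forests does not exist}

\begin{lemma}\label{lem:int}
If the edges of $G$ can be partitioned into $d+s$ $t$-forests, then $s\ge\sqrt d/(160\,t\log_2d)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frac} we have $s\ge0$, and we may assume that $s\le d$. Let $D=d+s$ be the number of colours. For a bundle $e$ let $C(e)$ be the set of colours on its edges. Parallel edges have distinct colours, so a full bundle misses exactly $s$ colours.

\begin{claim}\label{cl:disjoint}
Let $e$ and $e'$ be distinct bundles that are not full. If they have a common end, or are the top and the bottom of a square, then $|C(e)\cap C(e')|\le ts$.
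\end{claim}
\begin{proof}
In the first case, a colour in $C(e)\cap C(e')$ is missing from one of the $t-1$ full bundles at the common end, by the degree bound. In the second case it is missing from one of the two full bundles of the square, since it forms no cycle. So there are at most $\max\{t-1,2\}\cdot s\le ts$ such colours.
\end{proof}

For a half bundle $e$, let $v(e)\in\{-1,1\}^D$ be equal to $1$ exactly on the colours of $C(e)$. Suppose that two half bundles $e,e'$ have $c$ colours in common. Then exactly $c+s$ colours lie in neither $C(e)$ nor $C(e')$. Consequently $v(e)$ and $v(e')$ agree in exactly $2c+s$ coordinates, and
\begin{equation}\label{eq:inner}
\langle v(e),v(e')\rangle=4c+s-d.
\end{equation}
Let $v_i$ be the vector of the top of the root square of splitter $i$.

\begin{claim}\label{cl:copy}
If $e$ is a half bundle of level $\lambda$ in splitter $i$, then $v(e)$ and $(-1)^\lambda v_i$ differ in at most $3ts\lambda$ coordinates.
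\end{claim}
\begin{proof}
If $e$ and $e'$ are opposed, then by Claim~\ref{cl:disjoint} the vectors $v(e)$ and $-v(e')$ differ in at most $2ts+s\le3ts$ coordinates. The claim follows by induction on $\lambda$.
\end{proof}

\begin{claim}\label{cl:orth}
For all $i\ne j$ we have $|\langle v_i,v_j\rangle|\le(36h+34)ts$.
\end{claim}
\begin{proof}
Consider a quarter bundle between splitters $i$ and $j$. Let $e$ and $e'$ be the half bundles at its ends, let $\lambda$ and $\lambda'$ be their levels, and let $c=|C(e)\cap C(e')|$. By Claim~\ref{cl:disjoint}, at least $d/4-2ts$ colours of the quarter bundle lie in neither $C(e)$ nor $C(e')$. Hence $c+s\ge d/4-2ts$, and~\eqref{eq:inner} gives
\[\langle v(e),v(e')\rangle\ge-8ts-3s\ge-10ts.\]
Changing one coordinate of one vector changes the inner product by $2$. As $\lambda,\lambda'\le3h+2$, Claim~\ref{cl:copy} yields
\[(-1)^{\lambda+\lambda'}\langle v_i,v_j\rangle\ge-10ts-12ts(3h+2)=-(36h+34)ts.\]
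The two quarter bundles between these splitters give opposite parities of $\lambda+\lambda'$, which proves the claim.
\end{proof}

We finish with the standard rank argument behind the Welch bound~\cite{Welch}. Let $M=(36h+34)ts$, and let $A$ be the Gram matrix of $v_1,\dots,v_N$. It is symmetric, has rank at most $D$, and has all diagonal entries equal to $D$. Applying the Cauchy--Schwarz inequality to its non-zero eigenvalues and then Claim~\ref{cl:orth}, we get
\[(ND)^2=(\operatorname{tr}A)^2\le D\sum_{i,j}A_{ij}^2\le D\,(ND^2+N^2M^2).\]
Since $N\ge4d\ge2D$, it follows that $M^2\ge D-D^2/N\ge d/2$. On the other hand, $h\le\log_2d+3$ and $d\ge4$, so $36h+34\le107\log_2d$. Therefore
\[s\ge\frac{\sqrt{d/2}}{107\,t\log_2d}\ge\frac{\sqrt d}{160\,t\log_2d}.\qedhere\]
\end{proof}

Lemmas~\ref{lem:frac} and~\ref{lem:int} together prove Theorem~\ref{th:gap}.

\section{Conclusion}

Conjecture~\ref{con:tr} is now open only for $t=2$, where it is a slightly weaker form of the Linear Arboricity Conjecture. Our construction does not apply there, because the vertices of a tight block have degree close to $2d$ on average. The construction also relies on having exactly $a(G)$ colours. It therefore leaves open the weaker bound $a_t(G)\le\max\{\Delta_t(G),a(G)\}+1$ for simple graphs, which would follow from a conjecture on branchings in~\cite{Wd}. In Theorem~\ref{th:girth} the arboricity grows with the girth, so we also do not know whether the additional forest in the second part of Theorem~\ref{th:wd} is needed.

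Two quantitative questions remain. Does every simple graph with $a(G)=d$ and $\Delta(G)\le td-C_t\sqrt d$ satisfy $a_t(G)=d$, for a suitable constant $C_t$? By Theorem~\ref{th:root}, the order $\sqrt d$ could not be lowered. And is $a_t(G)\le(1+o(1))\,a_t^*(G)$ for multigraphs as $a_t^*(G)$ tends to infinity? Theorem~\ref{th:gap} shows that for fixed $t\ge 2$ the additive error in such a bound is at least of order $\sqrt{a_t^*(G)}/\log a_t^*(G)$.

\begin{thebibliography}{99}

\bibitem{AEH}
J.~Akiyama, G.~Exoo and F.~Harary.
Covering and packing in graphs III: Cyclic and acyclic invariants.
\emph{Math. Slovaca}, 30:405--417, 1980.

\bibitem{Alspach}
B.~Alspach.
The wonderful Walecki construction.
\emph{Bull. Inst. Combin. Appl.}, 52:7--20, 2008.

\bibitem{BCKP}
M.~Bonamy, J.~Czy\.zewska, \L.~Kowalik and M.~Pilipczuk.
Partitioning edges of a planar graph into linear forests and a matching.
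arXiv preprint, 2023.

\bibitem{CJZ}
G.~Chen, G.~Jing and W.~Zang.
Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs.
arXiv:1901.10316, 2019.

\bibitem{Christoph}
M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser.
New bounds for linear arboricity and related problems.
arXiv:2507.20500, 2025.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{LangPostle}
R.~Lang and L.~Postle.
An improved bound for the linear arboricity conjecture.
arXiv:2008.04251, 2020.

\bibitem{Mader}
W.~Mader.
Minimale $n$-fach kantenzusammenh\"angende Graphen.
\emph{Math. Ann.}, 191:21--28, 1971.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
Edge-disjoint spanning trees of finite graphs.
\emph{J. London Math. Soc.}, 36:445--450, 1961.

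\bibitem{Shannon}
C.~E. Shannon.
A theorem on coloring the lines of a network.
\emph{J. Math. Phys.}, 28:148--151, 1949.

\bibitem{Tr}
M.~Truszczy\'nski.
Decompositions of graphs into forests with bounded maximum degree.
\emph{Discrete Math.}, 98:207--222, 1991.

\bibitem{Tutte}
W.~T. Tutte.
On the problem of decomposing a graph into $n$ connected factors.
\emph{J. London Math. Soc.}, 36:221--230, 1961.

\bibitem{Wd}
R.~Wdowinski.
On an $f$-coloring generalization of linear arboricity of multigraphs.
arXiv:2301.09933, 2023.

\bibitem{Welch}
L.~R. Welch.
Lower bounds on the maximum cross correlation of signals.
\emph{IEEE Trans. Inform. Theory}, 20:397--399, 1974.

\end{thebibliography}

\end{document}
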